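\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Zint}{\mathbb{Z}}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Cplx}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{lemma}[prop]{\bf Lemma}
\newtheorem{cor}[prop]{\bf Corollary}

\begin{document}

\title[Eigenvalues of the Heun equation]
{The Heun equation and the $BC_1$ Inozemtsev system: analytic continuation of the eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We continue the eigenvalues of the $BC_1$ Inozemtsev model analytically in the period.
Apart from finitely many which belong to Heun polynomials, they are branches of at most two analytic functions, and of a single one for generic couplings.
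For integer couplings the number of functions is determined in all cases.
As an application, a conjecture of Takemura on the Lam\'e operator is proved.
\end{abstract}

\maketitle

\section{Introduction}

The $BC_1$ Inozemtsev model is a one-particle member of the family of elliptic Calogero-Moser-Sutherland systems \cite{OP,OS}.
Its eigenvalue problem is the Heun equation written in elliptic functions, and the Lam\'e equation is a special case.

Takemura \cite{T1} developed the Bethe Ansatz for this model with integer couplings.
When two of the couplings vanish, he deduced that each eigenvalue of the trigonometric model extends to a holomorphic function $E_m$ of the nome near zero.
General couplings and real nomes were treated in \cite{T2}.
These results do not say what the functions $E_m$ are in the large.
In \cite{T3} he located some of their branch points numerically for the Lam\'e operator with coupling $n=1$, and he conjectured that all eigenvalues of the same parity are connected by analytic continuation.

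A property of this kind was discovered by Bender and Wu \cite{BW} for the quartic oscillator, and it was proved by Eremenko and Gabrielov \cite{EG}.
For the Mathieu equation it is a theorem of Sch\"afke (see \cite{MSW}).
For the Lam\'e equation, Eremenko, Gabrielov, Mondello and Panov \cite{EGMP} determined the components of the algebraic curve formed by the finitely many Lam\'e polynomials.
We know of no earlier theorem on the connections among the remaining eigenvalues, even for $n=1$.

In this paper we will treat the Heun equation with four arbitrary non-negative couplings.
We show that the eigenvalues which do not belong to Heun polynomials are branches of at most two analytic functions (Theorem \ref{thm:main}).
There are exactly two if the problem has a reflection symmetry.
There is exactly one for all other integer couplings, and for all real couplings outside a set of codimension two.
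In particular the conjecture of \cite{T3} holds for every real $n>0$.

Our parameter ranges over a disc, so Liouville's theorem is not available, and we do not use the Nevanlinna parametrization of \cite{EG}.
We work instead near the boundary of the disc.
After a large number of Dehn twists about a cusp, the eigenvalues follow the level curves of a Hill discriminant.
A spectral gap of the Hill problem then connects the high eigenvalues.
A low eigenvalue follows the ground state of the Hill problem, which is controlled by the Perron-Frobenius theorem although the problem is not self-adjoint.
It arrives at a second cusp as a bound state, and there the Phragm\'en-Lindel\"of principle forces it to have infinitely many branches.

Some ingredients are borrowed.
The trace formulae of section \ref{sec:mono} are a form of Jimbo's parametrization of the monodromy \cite{J}.
Formulae similar to those of section \ref{sec:floq} appear in work on the Heun connection problem \cite{LN}.
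The use of the Phragm\'en-Lindel\"of principle is modelled on Ilyashenko's treatment of Dulac series \cite{Il}.

In section \ref{sec:main}, we state the theorem.
In section \ref{sec:cusp}, we study the equation near a cusp.
In section \ref{sec:high}, the high eigenvalues are connected.
In section \ref{sec:curves}, we examine curves which approach a bound state, and in section \ref{sec:low} the results are applied to the low eigenvalues.
In section \ref{sec:par}, eigenvalues of different parity are connected.
Section \ref{sec:com} contains comments, and the appendix records two hypergeometric formulae.

\section{The eigenvalues of the $BC_1$ Inozemtsev system} \label{sec:main}

Let $\wp(x)$ have the periods $(1,\tau)$ with $\im\tau>0$.
Set $\omega_0=0$, $\omega_1=1/2$, $\omega_2=(1+\tau)/2$, $\omega_3=\tau/2$, $e_i=\wp(\omega_i)$ and $q=e^{\pi\ii\tau}$.
The Hamiltonian is
\begin{equation}
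H=-\frac{d^2}{dx^2}+\sum_{i=0}^3 g_i\,\wp(x+\omega_i),\qquad g_i=l_i(l_i+1).
\end{equation}
Throughout the paper we assume that
\begin{equation}
l_0,l_1\in\{-1\}\cup[0,\infty),\qquad l_2,l_3\in[0,\infty),\qquad (g_0,g_1,g_2,g_3)\neq 0 .
\end{equation}
We call $E$ an eigenvalue if $Hf=Ef$ has a non-zero solution on $(0,1/2)$ with the exponent $l_0+1$ at $x=0$ and the exponent $l_1+1$ at $x=1/2$.
The value $-1$ of $l_0$ or $l_1$ gives the Neumann condition.
Let $\cS$ be the set of pairs $(\tau,E)$ such that $E$ is an eigenvalue.

At $q=0$ the operator is self-adjoint.
Up to a common constant, its eigenvalues are $\pi^2(2m+l_0+l_1+2)^2$ $(m\in\Zint_{\geq0})$ \cite[\S 5.1]{T1}.
The difference $H(q)-H(0)$ is a bounded operator which is holomorphic in $|q|<1$, and the gaps between the eigenvalues tend to infinity.
Analytic perturbation theory \cite[Ch.~VII]{K} therefore gives the following facts.
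The eigenvalues $E_m(q)$ are holomorphic in a common neighbourhood of $q=0$.
Over each disc $|q|\leq r<1$, all but finitely many of them remain holomorphic, and the other eigenvalues are the roots of a monic polynomial with holomorphic coefficients.
For real $q$ the eigenvalues are real and simple, and they increase with $m$.

We refer to $m$ as the level.
We write $m\sim m'$ if $E_{m'}$ is obtained from $E_m$ by analytic continuation along a path in the upper half plane of $\tau$.
The equivalence classes correspond to the irreducible components of $\cS$.
A class is finite if and only if its component is the zero set of a monic polynomial in $E$ with coefficients holomorphic in $\tau$.

Finite classes arise from Heun polynomials.
Choose $\alpha_i\in\{-l_i,l_i+1\}$ such that $d_\alpha=-(\alpha_0+\alpha_1+\alpha_2+\alpha_3)/2\in\Zint_{\geq0}$.
As in \cite[\S 3.1]{T1}, the operator $H$ preserves the space
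\begin{equation} \label{Valpha}
V_\alpha=\bigoplus_{k=0}^{d_\alpha}\Cplx\,\wp(x)^k\prod_{i=1}^3(\wp(x)-e_i)^{\alpha_i/2},
\end{equation}
and its matrix is holomorphic in $|q|<1$.
At $q=0$ this space is spanned by the functions $(\sin\pi x)^{\alpha_0}(\cos\pi x)^{\alpha_1}(\cos2\pi x)^k$ $(0\leq k\leq d_\alpha)$.
In this basis $H$ is triangular, with the diagonal entries $\pi^2(\alpha_0+\alpha_1+2k)^2$ up to the same constant as above.
Hence, if $\alpha_0=l_0+1$ and $\alpha_1=l_1+1$, the eigenvalues on $V_\alpha$ are $E_0,\dots,E_{d_\alpha}$.
Let $d$ be the largest $d_\alpha$ with these values of $\alpha_0$ and $\alpha_1$, and set $d=-1$ if there is none.
The levels $0,\dots,d$ are then connected only with one another.

Finally we introduce four numbers,
\begin{equation} \label{four}
\begin{aligned}
\Delta_1&=2\cos\pi(l_0+l_3), & \Delta_2&=-2\cos\pi(l_0-l_3),\\
\Delta_3&=2\cos\pi(l_1+l_2), & \Delta_4&=-2\cos\pi(l_1-l_2).
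\end{aligned}
\end{equation}

\begin{thm} \label{thm:main}
(i) The class of every level $m>d$ is infinite, and $m\sim m+2$ for all sufficiently large $m$.
Hence the levels $m>d$ form at most two classes.

(ii) If $l_0=l_1$ and $l_2=l_3$, then they form two classes, the even levels and the odd levels.

(iii) If all $l_i$ are non-negative integers and $(l_0,l_2)\neq(l_1,l_3)$, then they form one class.

(iv) If the numbers (\ref{four}) cannot be arranged into two pairs of equal numbers, then they form one class.
\end{thm}

In particular, the perturbation series of $E_m(q)$ has radius of convergence less than $1$ for every $m>d$.

\begin{cor}
Let $n>0$ be real.

(i) The even eigenvalues of $-d^2/dx^2+n(n+1)\wp(x)$ on $(0,1)$, with the exponent $n+1$ at both ends, are branches of one analytic function of $\tau$. The same holds for the odd eigenvalues.

(ii) Divide the periodic and anti-periodic eigenvalues of $-d^2/dx^2+n(n+1)\wp(x+\tau/2)$ into four families by the parities of the eigenfunction at $0$ and at $1/2$.
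Remove the eigenvalues of the Lam\'e polynomials, which occur only for $n\in\Zint$.
Then each family consists of the branches of one analytic function of $\tau$.
\end{cor}
\begin{proof}
Substitute $2x$ for $x$.
Up to a constant factor and an added holomorphic function of $\tau$, we obtain $H$ with the period $\tau/2$.
The couplings are $(n,n,0,0)$ in (i), and $(0,0,n,n)$ or $(-1,-1,n,n)$ in (ii).
Now apply Theorem \ref{thm:main} (ii).
\end{proof}

Part (i) of the corollary contains the conjecture of \cite{T3}.

Suppose that $g_0=g_3$ and $g_1=g_2$.
Then $H$ differs by a holomorphic function of $\tau$ from the operator with the couplings $(l_0,l_1,0,0)$ and the period $\tau/2$.
Both operators have $d=-1$, and the hypothesis of Theorem \ref{thm:main} (iv) holds for both or for neither.
So in the proofs of (i) and (iv) we may assume that
\begin{equation} \label{nondeg}
(g_0,g_1)\neq(g_3,g_2).
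\end{equation}

\section{The equation near a cusp} \label{sec:cusp}

\subsection{Monodromy} \label{sec:mono}

Set $T=\pi\ii/\tau$, $t=e^{-T}$ and $z=2Tx$.
Then $\re T>0$, the periods are $2\pi\ii$ and $2T$, and $\omega_0,\omega_1,\omega_2,\omega_3$ become $z_0=0$, $z_1=T$, $z_2=T+\pi\ii$, $z_3=\pi\ii$.
In the strip $0<\re z<\re T$ the equation $Hf=Ef$ reads
\begin{gather}
\psi''=(\kappa^2+U)\psi, \label{eq}\\
U=\sum_{n=1}^\infty\frac{n}{1-t^{2n}}\Big((a_n+b_nt^n)e^{-nz}+(b_n+a_nt^n)e^{n(z-T)}\Big). \label{U}
\end{gather}
Here $a_n=g_0+(-1)^ng_3$ and $b_n=g_1+(-1)^ng_2$, and $E+4T^2\kappa^2$ is a holomorphic function of $T$ which is real for real $T$.
We use $(\kappa^2,T)$ as coordinates in place of $(\tau,E)$.

On the space of solutions in the strip we define $(M\psi)(z)=\psi(z+2\pi\ii)$ and the half-turns $(R_i\psi)(z)=\psi(z_i+e^{\pi\ii}(z-z_i))$.
The half-turns are the local monodromies of the Heun equation on the sphere.
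The eigenvalues of $R_i$ are $e^{\pi\ii(l_i+1)}$ and $e^{-\pi\ii l_i}$, so $\det R_i=-1$ and $\tr R_i=-2\ii\sin\pi l_i$.
We have $R_0R_3=M$ and $R_2R_1=M^{-1}$.
The same relations hold for any two consecutive singular points on the same side of the strip.

Let $f_0$ and $f_1$ be the Frobenius solutions with the exponents $l_0+1$ at $z_0$ and $l_1+1$ at $z_1$.
With $W$ the Wronskian, set
\[
F=W(f_0,f_1),\qquad \Delta=\tr M,\qquad D=\tr R_0R_1 .
\]
Then $\cS=\{F=0\}$, and $D=2\cos\pi(l_0+l_1)$ on $\cS$.
The function $\Delta$ is holomorphic in $\kappa^2$ and $|t|<1$.
The twist $T\mapsto T+2\pi\ii J$ $(J\in\Zint)$ does not change the equation, and
\begin{equation} \label{twist}
F(\kappa,T+2\pi\ii J)=W(f_0,M^{-J}f_1).
\end{equation}

We will also use the \emph{exchange of periods} $z'=-\pi\ii z/T$, $T'=\pi^2/T$.
It gives an equation of the form (\ref{eq}) with $g_1$ and $g_3$ interchanged.
The sum $\kappa'^2+(T/\pi)^2\kappa^2$ is a holomorphic function of $T$ which is real for real $T$, and
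\begin{equation} \label{exch}
\Delta'=D,\qquad D'=\Delta .
\end{equation}
Primed symbols will refer to this equation.

\begin{lemma} \label{lem:trace}
Suppose that $M$ has the eigenvalues $\lambda^{\pm1}\neq\pm1$.
There are numbers $A$ and $B$ such that the product of the half-turns about $\pi\ii k$ and $T+\pi\ii j$ $(j,k\in\Zint)$ has the trace
\begin{equation} \label{Djk}
D_{jk}=A\lambda^{j-k}+B\lambda^{k-j}+C_{jk}(\Delta),
\end{equation}
and
\begin{equation} \label{rho}
AB=\rho(\Delta):=\frac{(\Delta-\Delta_1)(\Delta-\Delta_2)(\Delta-\Delta_3)(\Delta-\Delta_4)}{(\Delta^2-4)^2}.
\end{equation}
The function $C_{jk}$ depends only on the couplings and the parities of $j$ and $k$.
It is rational with real coefficients, it is bounded at infinity, and its only possible poles are simple poles at $\pm2$.
\end{lemma}
\begin{proof}
Take a basis in which $M=\mathrm{diag}(\lambda,\lambda^{-1})$, and write $R_0=(x_{ab})$, $R_1=(y_{ab})$.
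The traces of $R_0$ and $R_3=R_0^{-1}M$ give
\[
x_{11}=\frac{\lambda\tr R_0+\tr R_3}{\lambda-\lambda^{-1}},\qquad
x_{22}=-\frac{\lambda^{-1}\tr R_0+\tr R_3}{\lambda-\lambda^{-1}} .
\]
Hence $x_{12}x_{21}=x_{11}x_{22}+1=(\Delta-\Delta_1)(\Delta-\Delta_2)/(\Delta^2-4)$.
The matrix $R_1$ is treated in the same way.
Set $A=x_{12}y_{21}$, $B=x_{21}y_{12}$ and $C_{00}=x_{11}y_{11}+x_{22}y_{22}$.
A matrix of determinant $-1$ has the same off-diagonal entries as its inverse.
So the passage to the next singular point multiplies these entries by $\lambda^{\pm1}$, which gives (\ref{Djk}).
\end{proof}

We write $C=C_{00}$, so that $D=A+B+C$.
The exchange of periods interchanges $D_{1,0}$ and $D_{-1,0}$.
By (\ref{Djk}), it follows that
\begin{equation} \label{AB}
(A-B)(\lambda-\lambda^{-1})=-(A'-B')(\lambda'-\lambda'^{-1}).
\end{equation}

\begin{lemma} \label{lem:tame}
Fix $c\in\Cplx$ and let $j\neq k$.
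On the set $\{D_{jk}=c\}$, the function $\Delta$ satisfies a monic equation whose coefficients are polynomials in $D$.
Moreover a bound for $|D|$ on this set implies a bound for $|\Delta|$ which is independent of $j$ and $k$.
\end{lemma}
\begin{proof}
Set $w=\lambda^{j-k}$.
Elimination of $A$ and $B$ gives
\[
\rho\,(w-w^{-1})^2+(c-C_{jk})^2+(D-C)^2=(c-C_{jk})(D-C)(w+w^{-1}).
\]
After multiplication by $(\Delta^2-4)^2$ this is monic in $\Delta$.
Now let $D$ be bounded and $|\lambda|\to\infty$.
Then $A+B$ is bounded and $AB\to1$, so $A$ and $B$ are bounded away from $0$ and $\infty$.
Hence $|D_{jk}|\to\infty$ uniformly in $j\neq k$.
\end{proof}

We write $\lambda=e^{2\pi\ii\nu}$ and introduce the discrete subset
\[
Z=\{\nu \mid 2\nu\in\Zint \mbox{ or }\rho(2\cos2\pi\nu)=0\}
\]
of $\Rea$.
If $\nu\notin Z$, then $R_0$ and $R_1$ are not triangular in the basis above, so neither $f_0$ nor $f_1$ is an eigenvector of $M$.
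Let $M\psi_\pm=\lambda^{\pm1}\psi_\pm$.
By (\ref{twist}),
\begin{equation} \label{u}
F(\kappa,T+2\pi\ii J)=0\iff \lambda^{2J}=u:=\frac{W(f_0,\psi_+)W(f_1,\psi_-)}{W(f_0,\psi_-)W(f_1,\psi_+)} .
\end{equation}
Writing out the eigenvectors of $R_0$ and $R_1$, we find
\[
uA=(e^{\pi\ii(l_0+1)}-x_{11})(e^{\pi\ii(l_1+1)}-y_{22}).
\]
Thus $uA$ depends only on $\lambda$.

\subsection{Floquet solutions} \label{sec:floq}

\begin{lemma} \label{lem:floq}
Let $\nu$ range over a bounded domain whose closure contains no non-zero element of $\frac12\Zint$.
For small $t$ there is a holomorphic function $\Lambda(\nu,t)=\nu^2+O(t)$ such that (\ref{eq}) with $\kappa^2=\Lambda(\nu,t)$ has a solution
\[
\psi_\nu=e^{\nu z}\varphi(\nu;e^{-z},e^{z-T}).
\]
Here $\varphi(\nu;\xi,\eta)$ is holomorphic for small $\xi$ and $\eta$, and $\varphi(\nu;0,0)=1$.
The function $\Lambda$ is even in $\nu$, and its coefficient of $t^j$ is a rational function of $\nu$ with poles only in $|2\nu|\leq j$.
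\end{lemma}
\begin{proof}
Since $t=\xi\eta$, the potential (\ref{U}) is a convergent series in $(\xi,\eta)$ without constant term.
The derivative $\partial=d/dz$ multiplies $\xi^a\eta^b$ by $b-a$.
Let $[\;\cdot\;]$ be the part of a series with $a=b$.
We solve
\[
(\partial^2+2\nu\partial)\varphi=(U-[U\varphi])\varphi,\qquad[\varphi]=1,
\]
and set $\Lambda=\nu^2-[U\varphi]$.
The numbers $n(n+2\nu)$ $(n\in\Zint\setminus\{0\})$ are bounded away from zero.
So the equation is a contraction in the algebra of absolutely convergent series on a small bidisc.
Only the divisors with $|n|\leq j$ enter the coefficient of $t^j$.
We obtain $\Delta=2\cos2\pi\nu$, and in particular $\Delta=2\cos2\pi\kappa$ at $t=0$.
The values $\Lambda(\pm\nu,t)$ are close to $\nu^2$ and give the same $\Delta$, so they coincide.
\end{proof}

For bounded $z$, the functions $U$, $f_0$ and $\psi_{\pm\nu}$ are holomorphic at $t=0$.
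For bounded $T-z$, the same is true of $U$, $f_1$ and $e^{\mp\nu T}\psi_{\pm\nu}$.
Also $W(\psi_\nu,\psi_{-\nu})=-2\nu(1+O(t))$.
Expanding in the basis $\psi_{\pm\nu}$, we obtain
\begin{gather}
F=\nu^{-1}\big(\gamma(\nu,t)e^{\nu T}-\gamma(-\nu,t)e^{-\nu T}\big), \label{Fnu}\\
A=\chi(\nu,t)e^{2\nu T},\qquad B=\chi(-\nu,t)e^{-2\nu T}, \label{Anu}
\end{gather}
where $\gamma$ and $\nu^2\chi$ are holomorphic.
Neither $\gamma$ nor $\chi$ vanishes for $\nu\notin Z$.
Their values at $t=0$ are given in the appendix.
As $T\to+\infty$ along the real axis,
\begin{equation} \label{lim}
e^{-\kappa T}F\to\gamma(\kappa,0)/\kappa,\qquad e^{-2\kappa T}D\to\chi(\kappa,0),
\end{equation}
with exponentially small errors, locally uniformly in $\re\kappa>0$.
Near the points of $\frac12\Zint$ this follows from the maximum principle.

Let $\kappa_0$ be a positive element of $\frac12\Zint$, and write $\Delta=2\cos(2\pi\kappa_0)\cos2\pi\delta$ and $s=2\sin\pi\delta$.
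By the Morse lemma with a parameter, there is a local coordinate $e=e(\kappa,t)$ near $(\kappa_0,0)$ such that
\begin{equation} \label{morse}
s^2=e^2-G(t),\qquad G(0)=0,\qquad e(\kappa,0)=2\sin\pi(\kappa-\kappa_0).
\end{equation}

\subsection{The ground state of the Hill problem} \label{sec:PF}

A shift of $z$ or of $T$ by $\pi\ii$ relabels the singular points and does not affect $\Delta$.
By such shifts we can arrange that $g_0\geq g_3$ and $g_1\geq g_2$.
We call this the \emph{ordered labelling}.
In it the eigenvalue problem is posed between two points $\pi\ii k$ and $T+\pi\ii j$, and $A$ is changed by a power of $\lambda$.
In this subsection we use the ordered labelling, we write $g_i=l_i(l_i+1)$ with $l_i\geq0$, and we assume (\ref{nondeg}).

\begin{lemma} \label{lem:PF}
Let $T>0$ and $0\leq\nu\leq1/2$.
The equation $\Delta=2\cos2\pi\nu$ has a real root $\kappa^2=\mu_\nu(T)$, analytic in $T$, with the following properties.

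(i) For $\nu<1/2$ and large $T$ we have $\mu_\nu(T)=\Lambda(\nu,t)$.

(ii) At $\kappa^2=\mu_0(T)$ we have $\partial\Delta/\partial\kappa^2\neq0$.

(iii) The function $G$ in (\ref{morse}) for $\kappa_0=1/2$ is not identically zero.

(iv) As $T\to0$, the value $\kappa'$ which corresponds to $\mu_\nu(T)$ tends to $(l_0+l_1)/2$.
This number is positive, and it is a simple zero of $\chi'(\,\cdot\,,0)$.
\end{lemma}
\begin{proof}
Substitute $\psi=\sum_nc_ne^{(n+\nu)(z-T/2)}$ into (\ref{eq}).
The roots $\kappa^2$ are the eigenvalues of the operator $L=\mathrm{diag}((n+\nu)^2)-(U_{n-m})$ on $\ell^2(\Zint)$, where $U_n$ are the Fourier coefficients of $U$ on the line $\re z=T/2$.
By (\ref{U}) and (\ref{nondeg}), we have $U_n\geq0$ and $U_{\pm1}>0$.
Hence for large $c$ the compact operator $(L+c)^{-1}$ has strictly positive entries.
By the Perron-Frobenius-Jentzsch theorem \cite[Ch.~V]{Sch}, its spectral radius is an algebraically simple eigenvalue with a positive eigenvector.
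Let $\mu_\nu$ be the corresponding eigenvalue of $L$.
It is analytic in $T$.
Every eigenvalue $\mu$ satisfies $|\mu+c|\geq\mu_\nu+c$ for all large $c$, so $\re\mu\geq\mu_\nu$.

As $T\to\infty$, the norm of $(U_{n-m})$ tends to zero, which gives (i).
For $\nu=1/2$ there are then two eigenvalues near $1/4$, counted with multiplicity.
One of them is simple, so they are distinct, and (iii) follows.
At $\mu_0$ the matrix $M$ is a non-trivial unipotent matrix.
By variation of constants, $\partial\Delta/\partial\kappa^2$ is a non-zero multiple of $\oint\psi^2dz=2\pi\ii\sum_nc_nc_{-n}\neq0$.
This is (ii).

We have $l_0+l_1>l_2+l_3$.
By (\ref{chi0}) with $l_1$ and $l_3$ interchanged, $\kappa_0=(l_0+l_1)/2$ is the largest zero of $\chi'(\,\cdot\,,0)$, and it is simple.
By (\ref{exch}), (\ref{lim}) and Hurwitz's theorem, the equation $\Delta=2\cos2\pi\nu$ has a root with $\kappa'\to\kappa_0$.
The root $\mu_\nu$ has the largest $\re\kappa'^2$, so for it $\liminf\kappa'^2\geq\kappa_0^2$.
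On the line $\im z'=-\pi/2$ the potential $U'$ is uniformly bounded.
Multiplying the equation by $\bar\psi$ and integrating over a period, we see that $\kappa'^2$ is bounded above.
By (\ref{lim}), every limit point of $\kappa'$ is a zero of $\chi'(\,\cdot\,,0)$, and (iv) follows.
\end{proof}

\section{The high levels} \label{sec:high}

\subsection{Labelling of the sheets} \label{sec:label}

Take finitely many positive numbers outside $Z$.
Form the tree which consists of the circular arcs about $0$ from these numbers to the positive imaginary axis, and of a segment of that axis starting at $0$.
Let $\Omega$ be a thin simply connected neighbourhood of the tree.
The zeros of $\gamma$ near $\nu=0$ lie on $\{\nu=0\}$, so $\gamma$ is a power of $\nu$ times a unit there.
Hence
\[
h(\nu,t)=\log\big(\gamma(-\nu,t)/\gamma(\nu,t)\big)
\]
is holomorphic for $\nu\in\Omega$ and small $t$, and we may take $h(0,t)\in\{0,\pi\ii\}$.
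By (\ref{Fnu}), for $\nu\neq0$ the equation $F=0$ is equivalent to
\begin{equation} \label{quant}
2\nu T=h(\nu,t)+2\pi\ii n\qquad(n\in\Zint),
\end{equation}
and we have $\log u=h-2\nu T$.

Suppose that $\re T$ is larger than a constant and that $\pi\ii n/T$ is close to the tree.
By the contraction principle, (\ref{quant}) has a unique solution $\nu_n(T)=\pi\ii n/T+O(1/|T|)$, and it is holomorphic in $T$.
We can rotate $T$ to the real axis and then let $T\to+\infty$, keeping $\pi\ii n/T$ close to the tree.
So the sheet $\nu_n$ is a continuation of a definite level.

\begin{lemma} \label{lem:label}
There is an integer $m_0$ such that $\nu_n$ belongs to the level $n+m_0$ for all $n\geq1$.
As $T\to+\infty$, every level has one of the following behaviours.

(a) It is one of the sheets $\nu_n$ $(n\geq0)$, and $\nu_n\not\equiv0$.

(b) It satisfies $\kappa^2=\Lambda(0,t)$.

(c) Its value $\kappa$ tends to a positive zero of $\gamma(\,\cdot\,,0)$.
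\end{lemma}
\begin{proof}
Up to sign, the non-zero solutions of $F=0$ near $\nu=0$ are among the $\nu_n$ with $n\geq0$.
For real $T$ the eigenvalues are real and simple.
So for $n\geq1$ and large $T$ the sheets $\nu_n$ and $\nu_{n+1}$ are consecutive eigenvalues, which gives the first assertion.
For a fixed level, $\kappa^2$ is bounded above because $U$ is bounded below on $(0,T)$.
It is bounded below by $\Lambda(\nu_n,t)$ for some $n$, and this tends to $0$.
By (\ref{lim}), the connected set of limit points of $\kappa$ consists of $0$ or of one positive zero of $\gamma(\,\cdot\,,0)$.
\end{proof}

\subsection{Continuation along the Hill curves}

\begin{lemma} \label{lem:twist}
Let $\nu_0$ be real, with $\nu_0\notin Z$ or $\nu_0=0$.
Let $\Gamma$ be a compact path in the $(\kappa^2,T)$-space on which $\Delta=2\cos2\pi\nu_0$ and $\partial\Delta/\partial\kappa^2\neq0$.
Then $\log u$ can be continued along $\Gamma$ as a holomorphic function of $(\nu,T)$ for $\nu$ near $\nu_0$.
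If $J$ is large and $n/2J$ is close to $\nu_0$, the equation
\begin{equation} \label{twq}
4\pi\ii\nu J=\log u+2\pi\ii n
\end{equation}
has a unique solution $\nu=n/2J+O(1/J)$ along $\Gamma$.
Unless it is identically zero, it gives an analytic continuation of an eigenvalue along the path shifted by $2\pi\ii J$.
\end{lemma}
\begin{proof}
If $\nu_0\notin Z$, then $(\nu,T)$ are local coordinates, and $u$ is holomorphic and non-zero.
If $\nu_0=0$, then $(\nu^2,T)$ are local coordinates.
The matrix $M$ is not scalar on $\Gamma$, since otherwise $\partial\Delta/\partial\kappa^2$ would vanish.
So we can choose non-zero eigenvectors $\psi_\pm=\psi(\pm\nu)$ which are locally holomorphic in $(\nu,T)$.
The Wronskian $W(f_i,\psi(\nu))$ vanishes only on $\{\nu=0\}$, so it is a power of $\nu$ times a unit.
Again $u$ is holomorphic and non-zero.
The rest follows from the contraction principle and (\ref{u}).
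\end{proof}

At a point with $\kappa^2=\Lambda(\nu_0,t)$ and large $\re T$, we take $\log u=h-2\nu T$.
The solution of (\ref{twq}) is then $\nu_n(T+2\pi\ii J)$.

\begin{prop} \label{prop:high}
We have $m\sim m+2$ for all sufficiently large $m$.
\end{prop}
\begin{proof}
Assume (\ref{nondeg}), and use (\ref{morse}) at $\kappa_0=1/2$.
Let $\nu_0=1/2-\delta_0$ with small $\delta_0>0$, so that $\nu_0,1-\nu_0\notin Z$.
The curve $\Delta=2\cos2\pi\nu_0$ is given by $e^2=4\sin^2\pi\delta_0+G(t)$.
By Lemma \ref{lem:PF} (iii), the right hand side has a simple zero at a small $t\neq0$.
A loop around this zero interchanges the two roots.
So we obtain a path $\Gamma$ as in Lemma \ref{lem:twist} which starts at $\kappa^2=\Lambda(\nu_0,t)$ and ends at $\kappa^2=\Lambda(1-\nu_0,t)$, with $\re T$ as large as we please at both ends.

At the end, the exponent of Lemma \ref{lem:floq} is $\tilde\nu=1-\nu$, and the roles of $\psi_+$ and $\psi_-$ are interchanged.
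Therefore $\log u=2\tilde\nu T-h(\tilde\nu,t)+2\pi\ii c$ there, with an integer $c$ which depends only on $\Gamma$.
Equation (\ref{twq}) becomes
\[
2\tilde\nu(T+2\pi\ii J)=h(\tilde\nu,t)+2\pi\ii(2J-c-n).
\]
Thus $\nu_n$ is connected with $\nu_{2J-c-n}$.
For large $n$, choose $J$ such that both $n/2J$ and $(n+2)/(2J+2)$ are close to $\nu_0$.
Then $\nu_n$ and $\nu_{n+2}$ are connected with the same sheet.
\end{proof}

\begin{lemma} \label{lem:odd}
Let $\nu_0>0$ and $\nu_0\notin Z$.
Suppose that there is a closed path $\Gamma$ as in Lemma \ref{lem:twist}, which can be based at points $\kappa^2=\Lambda(\nu_0,t)$ with arbitrarily large $\re T$.
If $A$ winds an odd number of times around $0$ along $\Gamma$, then all sufficiently high levels are connected.
\end{lemma}
\begin{proof}
The product $uA$ is constant on $\Gamma$.
So by Lemma \ref{lem:twist}, for large $n$ the sheet $\nu_n$ is connected with $\nu_{n+w}$, where $w$ is odd.
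Combine this with Proposition \ref{prop:high}.
\end{proof}

\section{Curves near a bound state} \label{sec:curves}

\subsection{A dichotomy}

By a curve we mean an irreducible closed analytic curve in $\{(\kappa^2,T)\mid\re T>0\}$ on which $T$ is not constant.
It is \emph{finite} if it is the zero set of a monic polynomial in $\kappa^2$ with holomorphic coefficients.
It is \emph{tame} if on it $D$ satisfies a monic equation $\Pi(\Delta,D)=0$ whose coefficients are polynomials in $\Delta$.

In this section we fix $\kappa_0>0$, set $\Delta_0=2\cos2\pi\kappa_0$, and take $r>0$ sufficiently small.
We say that a curve is \emph{trapped} if, for every compact set $K\subset\{0<|\kappa-\kappa_0|\leq r\}$, it has no point with $\kappa\in K$ and sufficiently large $\re T$.

On a tame curve, $A$ is an algebraic function of $\lambda$, determined by $A+\rho/A+C=D$ and $\Pi=0$.
By (\ref{Anu}), near a non-singular value $\nu\notin Z$ of this function and for large $\re T$, the curve is a union of sheets
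\begin{equation} \label{sheet}
2\nu T=\log A(\nu)-\log\chi(\nu,t)+2\pi\ii n .
\end{equation}

\begin{lemma} \label{lem:escape}
Let $\cC$ be a tame curve which is not trapped.
Then there are $r_1>0$ and a branch $A(\nu)$ near $\nu=\ii r_1$ such that $\cC$ contains the sheet (\ref{sheet}) near $\nu=\ii r_1$ for infinitely many $n>0$.
Moreover $\cC$ is not finite.
\end{lemma}
\begin{proof}
The singular values of $\nu$, including $Z$, form a discrete set.
We choose $r$ so small that the only singular values with $\big||\nu|-\kappa_0\big|\leq2r$ lie on $|\nu|=\kappa_0$, and that none of them satisfies $0<|\nu-\kappa_0|\leq2r$.

By hypothesis, $\cC$ has points with $\re T\to\infty$ at which $\nu$ tends to a non-singular value.
They lie on sheets (\ref{sheet}) with $|n|\to\infty$, on which $\nu=\pi\ii n/T+O(1/|T|)$.
Multiplying $T$ by a constant close to $1$, we may assume that $|\nu|\to r_1$, where the circle $|\nu|=r_1$ contains no singular value.
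Now rotate $T$ to the real axis.
This increases $\re T$, and $\nu$ follows the circle to a neighbourhood of $\pm\ii r_1$.
After changing the sign of $\nu$ if necessary, and passing to a subsequence, we obtain the first assertion.

In particular $\cC$ has points with $|\nu|=r_1$ and arbitrarily large real $T$.
At each such point, (\ref{sheet}) gives $d\nu/dT=-(1+o(1))\nu/T$, so $|\nu|$ decreases strictly.
Hence a continuous branch of $\cC$ over a real ray $T\geq T_0$, with $T_0$ large, meets the circle at most once.
Over this ray a finite curve is a union of finitely many continuous branches, so $\cC$ is not finite.
\end{proof}

\subsection{Trapped curves}

Consider a non-zero quantity $X$ defined along a sequence of real values $T\to+\infty$.
We call it \emph{regular} if $|X|\asymp T^be^{-cT}$ for some $b\geq0$ and $c\in\Rea$.
We call it \emph{irregular} if, for some $c\in\Rea$,
\[
|X|=e^{-(c+o(1))T}\quad\mbox{and}\quad|X|=o(e^{-cT}).
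\]
Both properties are preserved by positive powers, and products of regular quantities are regular.
If $X$ is regular and $Y$ is irregular, then $X=o(Y)$ or $Y=o(X)$.

\begin{lemma} \label{lem:PL}
Let $\cC$ be a tame trapped curve which has points with $T\to+\infty$ and $\kappa\to\kappa_0$.
If $\Delta\not\equiv\Delta_0$ on $\cC$, then $\cC$ has a sequence of points with $T\to+\infty$ and $\kappa\to\kappa_0$ along which $\Delta-\Delta_0$ is irregular.
\end{lemma}
\begin{proof}
For large $T_0$, the part of $\cC$ in $|\kappa-\kappa_0|<r$, $\re T>T_0$ is the zero set of a monic polynomial $P(\kappa,T)$ with bounded holomorphic coefficients.
Its roots tend to $\kappa_0$ uniformly as $\re T\to\infty$, and $D$ is bounded on it.
Let $N(T)$ be the maximum of $|\Delta-\Delta_0|$ over the roots.
Then $\log N$ is subharmonic and bounded above.

Fix $T_1>T_0$.
We claim that $N(T_1+\ii y)\to0$ as $y\to\pm\infty$.
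By Montel's theorem, it suffices to show that $\Delta=\Delta_0$ on the zero set of any limit of $P(\kappa,T+2\pi\ii J)$ with $|J|\to\infty$.
Suppose that $\Delta\notin[-2,2]$ at a point of this set.
Then $|\lambda|\neq1$ and $AB\neq0$ there.
So $D(\kappa,T+2\pi\ii J)=A\lambda^{2J}+B\lambda^{-2J}+C$ tends to infinity uniformly near the point, which contradicts the boundedness of $D$.
Hence $\Delta$ is real on the limit set, and therefore it is constant on each irreducible component.
Letting $\re T\to\infty$, we find that the constant is $\Delta_0$.
This proves the claim.

Set $c=-\limsup_{T\to+\infty}T^{-1}\log N(T)\in[0,\infty]$, and let $c'<c$.
The subharmonic function $\log N+c'(\re T-T_1)$ has at most linear growth.
It is bounded above on the line $\re T=T_1$ and on the real ray.
By the Phragm\'en-Lindel\"of principle in the two quadrants, it is bounded above in the half plane.
So it is at most the Poisson integral $I(T)$ of $\log N(T_1+\ii y)$.
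Let $c'\to c$.
Since $N\not\equiv0$, we see that $c<\infty$ and that
\[
\log N(T)+c(T-T_1)\leq I(T)\qquad(T>T_1).
\]
By the claim, $I(T)\to-\infty$ as $T\to+\infty$.
Hence $N(T)=o(e^{-cT})$, and a sequence which realizes the upper limit has the required property.
\end{proof}

Near $\kappa_0$ the function $\Delta-\Delta_0$ has one zero $\kappa_1(t)$ if $2\kappa_0\notin\Zint$, and two zeros $\kappa_1(t)$, $\kappa_2(t)$ otherwise.
They are convergent series in $t$ in the first case and in $t^{1/2}$ in the second, and
\begin{equation} \label{prod}
|\Delta-\Delta_0|\asymp\prod_k|\kappa-\kappa_k(t)| .
\end{equation}

\begin{lemma} \label{lem:leaf}
Let $c\in\Cplx$. Each of the functions $F(\kappa_k(t),T)$ and $D(\kappa_k(t),T)-c$ is identically zero or regular.
\end{lemma}
\begin{proof}
At $\kappa=\kappa_k(t)$ the eigenvalues of $M$ are the constants $e^{\pm2\pi\ii\kappa_0}$.
The shift $T\mapsto T+4\pi\ii$ preserves $\kappa_k(t)$, and it replaces $f_1$ by $M^{-2}f_1$ and $R_1$ by $M^{-2}R_1M^2$.
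So each function satisfies a linear difference equation with constant coefficients.
Consequently it is a finite sum of terms $T^be^{j\kappa_0T}\phi_{b,j}(T)$, where $b\in\Zint_{\geq0}$, $j\in\Zint$, and $\phi_{b,j}$ is holomorphic with the period $4\pi\ii$.
By Gronwall's inequality, $F$ and $D$ grow at most exponentially in $\re T$ when $\kappa$ and $\im T$ are bounded.
The same then holds for the $\phi_{b,j}$, so they are meromorphic in $t^{1/2}$ at $0$.
A non-zero sum of this form is asymptotic to a polynomial in $T$ times a real exponential.
\end{proof}

\begin{prop} \label{prop:simple}
Let $\cC$ be a tame trapped curve which has points with $T\to+\infty$ and $\kappa\to\kappa_0$.
If $\kappa_0$ is a simple zero of $\chi(\,\cdot\,,0)$, then $\Delta\equiv\Delta_0$ on $\cC$.
\end{prop}
\begin{proof}
Otherwise $X=|\Delta-\Delta_0|$ is irregular along a sequence given by Lemma \ref{lem:PL}.
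Since $D$ is bounded along it, (\ref{lim}) shows that $\kappa-\kappa_0$ is exponentially small.
So is $\kappa_k(t)-\kappa_0$.
On exponentially small discs about $\kappa_0$, (\ref{lim}) also shows that $e^{-2\kappa_0T}\partial D/\partial\kappa$ tends to a non-zero constant.
Hence
\[
|\kappa-\kappa_k(t)|\asymp e^{-2\kappa_0T}|D-D_k|,\qquad D_k=D(\kappa_k(t),T).
\]
Pass to a subsequence along which $D\to D_\infty$ and $(\Delta,D)$ lies on one Puiseux branch of $\Pi=0$.
Then either $D=D_\infty$, or $|D-D_\infty|\asymp X^\mu$ for some $\mu>0$, and in the latter case $D-D_\infty$ is irregular.
By Lemma \ref{lem:leaf}, $D_k-D_\infty$ is zero or regular.
Also $D\neq D_k$, because $X\neq0$.
So for each $k$, either $|D-D_k|$ is regular or $|D-D_k|\asymp X^\mu$.

Let the second case occur $j$ times.
By (\ref{prod}), $X^{1-j\mu}$ is comparable with a product of regular factors, each of which tends to zero.
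Hence $1-j\mu>0$ and $X$ is regular, which is a contradiction.
\end{proof}

\begin{prop} \label{prop:bound}
Let $\cC$ be a finite component of $\cS$ which has points with $T\to+\infty$ and $\kappa\to\kappa_0$.
Then $\Delta\equiv\Delta_0$ on $\cC$.
\end{prop}
\begin{proof}
The curve is tame because $D$ is constant on it, and it is trapped by Lemma \ref{lem:escape}.
By Lemma \ref{lem:PL} and (\ref{prod}), it suffices to prove the following statement.
For each $k$, along a subsequence of any given sequence $T\to+\infty$, the difference between $\kappa_k(t)$ and each zero of $F$ near $\kappa_0$ is zero or regular.

By (\ref{gamma0}), the zero $\kappa_0$ of $\gamma(\,\cdot\,,0)$ is simple or double.
Let $\eta_1$, or $\eta_1$ and $\eta_2$, be the differences in question.
By (\ref{lim}), their product is comparable with $e^{-\kappa_0T}F(\kappa_k(t),T)$, which is zero or regular by Lemma \ref{lem:leaf}.
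This settles the case of a simple zero.
It also settles the case of a double zero with $|\eta_1|\asymp|\eta_2|$.

There remains the case $\eta_2=o(\eta_1)$.
We take $r<\kappa_0/3$ and prove two estimates,
\begin{gather}
|\eta_1-\eta_2|\geq c\,e^{-(\kappa_0+r)T}\quad(c>0), \label{split}\\
\eta_1+\eta_2=\sigma(t^{1/2})+O(Te^{-2(\kappa_0-r)T}), \label{sum}
\end{gather}
where $\sigma$ is holomorphic at $0$.
Together they show that $\eta_1\sim\sigma(t^{1/2})$, so that $|\eta_1|$ is comparable with a pure exponential.
Then $\eta_1$ is regular, and $\eta_2=(\eta_1\eta_2)/\eta_1$ is zero or regular.

The estimate (\ref{split}) is the usual lower bound for tunnelling (cf.\ \cite{KS}).
The two zeros of $F$ are consecutive real eigenvalues.
Between them, the difference of the Pr\"ufer angles of $f_0$ and $f_1$ at $z=T/2$ changes by $\pi$.
The derivative of the angle of $f_0$ with respect to $\kappa^2$ has the modulus
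\[
\big(f_0(T/2)^2+f_0'(T/2)^2\big)^{-1}\int_0^{T/2}f_0^2\,dz ,
\]
where the prime denotes $d/dz$.
This is $O(e^{\kappa T})$ by Gronwall's inequality, since $\int_1^{T-1}|U|\,dz$ is bounded.
The same holds for $f_1$, and (\ref{split}) follows.

For (\ref{sum}) we compute $\oint(\kappa-\kappa_0)\,d\log F$ over $|\kappa-\kappa_0|=r$.
On this circle, (\ref{Fnu}) gives
\[
F=\nu^{-1}\gamma(\nu,t)\cdot e^{\nu T}\cdot\big(1+O(e^{-2(\kappa_0-r)T})\big).
\]
The first factor contributes a holomorphic function of $t$, and the third contributes to the error term.
The second contributes $T\oint(\Lambda(\nu,t)^{1/2}-\kappa_0)\,d\nu$.
By Lemma \ref{lem:floq}, the coefficients of $t^j$ with $j<2\kappa_0$ in the integrand are holomorphic at $\nu=\kappa_0$.
So this term is $O(Te^{-2\kappa_0T})$.
\end{proof}

\section{The low levels} \label{sec:low}

\begin{prop} \label{prop:finite}
If the class of the level $m$ is finite, then $m\leq d$.
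\end{prop}
\begin{proof}
Assume (\ref{nondeg}), and let $\cC$ be the finite component of $\cS$ which contains the level $m$.
We go through the cases of Lemma \ref{lem:label}.

\emph{Cases (b) and (c).}
In these cases $\Delta$ is constant on $\cC$, by Proposition \ref{prop:bound} in case (c).
So on the level $m$, the value $\kappa^2$ is a convergent series in $t$, or in $t^{1/2}$ with $\Delta=\pm2$.
By (\ref{twist}), $f_1$ is then an eigenvector of $M$, or it is an eigenvector of $M^2$ and $\Delta=\pm2$.
In both cases the eigenfunction $f$ is an eigenvector of $M$.
It is also an eigenvector of $R_0$ and $R_1$, and hence of $R_2$ and $R_3$.

Therefore $f$ is $\prod_{i=1}^3(\wp-e_i)^{\alpha_i/2}$ times a polynomial in $\wp$, for suitable exponents.
That is, $f\in V_\alpha$ with $\alpha_0=l_0+1$ and $\alpha_1=l_1+1$.
One choice of $\alpha$ occurs for uncountably many real $q$.
Hence $E_m$ is one of $E_0,\dots,E_{d_\alpha}$, and $m\leq d$.

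\emph{Case (a).}
We show that this case is impossible.
The curve $\cC$ contains a sheet $\nu_n\not\equiv0$, and $\nu_n\to0$ as $T\to+\infty$.
So $\Delta$ is not constant on $\cC$.
Let $\cC_J$ be the set of points $(\kappa^2,T)$ such that $(\kappa^2,T+2\pi\ii J)\in\cC$.
We now use the ordered labelling of section \ref{sec:PF}.
For large $J$, the finite curve $\cC_J$ lies in a set $\{D_{jk}=c\}$ with $j\neq k$ and with $c$ independent of $J$.
By Lemma \ref{lem:tame} and (\ref{exch}), it is tame after the exchange of periods.

Let $\kappa_0$ be the simple zero of $\chi'(\,\cdot\,,0)$ from Lemma \ref{lem:PF} (iv), and take a small circle $|\kappa'-\kappa_0|=r$.
As $T'\to+\infty$, the function $\Delta'$ is bounded on the circle, while $|D'|\to\infty$ by (\ref{lim}).
By the uniform bound in Lemma \ref{lem:tame}, there is $T_1'$, independent of $J$, such that $\cC_J$ does not meet the circle for real $T'\geq T_1'$.
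We take $T_1'$ so large that at $T'=T_1'$ the root $\mu_0$ of Lemma \ref{lem:PF} lies inside the circle.

Let $\Gamma$ be the path $\kappa^2=\mu_0(T)$, where $T$ decreases from a large value to $\pi^2/T_1'$.
By Lemma \ref{lem:PF} (i) and (ii), we can apply Lemma \ref{lem:twist} to it with $\nu_0=0$, with our fixed $n$, and with large $J$.
At the beginning of $\Gamma$, the solution of (\ref{twq}) is the twisted sheet $\nu_n$, which lies in $\cC_J$.
Hence $\cC_J$ has a point close to the end of $\Gamma$, and this point is inside the circle.
We fix such a $J$.

Since $\cC_J$ is finite and avoids the circle, it has a point inside the circle for every real $T'\geq T_1'$.
On these points $D'$ is bounded, so $\kappa'\to\kappa_0$ by (\ref{lim}).
The curve $\cC_J$ is trapped by Lemma \ref{lem:escape}, and Proposition \ref{prop:simple} shows that $\Delta'$ is constant on it.
By tameness, $D'=\Delta$ is also constant.
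This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i) and (ii)]
Part (i) follows from Propositions \ref{prop:high} and \ref{prop:finite}, because an infinite class contains arbitrarily high levels.
In case (ii), the reflection $x\mapsto1/2-x$ preserves the problem.
The eigenfunction of the level $m$ has the parity $(-1)^m$, and the parity is preserved by analytic continuation.
So both the even and the odd levels $m>d$ form a class.
\end{proof}

\section{Levels of different parity} \label{sec:par}

By Theorem \ref{thm:main} (i), it remains to construct a closed path as in Lemma \ref{lem:odd}.

\subsection{Generic couplings}

\begin{proof}[Proof of Theorem \ref{thm:main} (iv)]
Assume (\ref{nondeg}) and use the ordered labelling, which does not change $\rho$.
By the hypothesis and (\ref{rho}), we have $\rho(2\cos2\pi\nu_0)<0$ for all $\nu_0$ in some subinterval of $(0,1/2)$.
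Let $\cP$ be the irreducible component of $\{\Delta=2\cos2\pi\nu_0\}$ which contains the branch $\mu_{\nu_0}$.
After the exchange of periods $\cP$ is tame, because $D'=\Delta$ is constant.
By Lemma \ref{lem:PF} (iv), it has points with $\kappa'\to\kappa_0$, where $\kappa_0$ is a simple zero of $\chi'(\,\cdot\,,0)$.

If $\cP$ is trapped, then by Proposition \ref{prop:simple} it contains one of the zeros $\kappa_k(t')$ of $\Delta'-2\cos2\pi\kappa_0$.
This can happen for at most two values of $\nu_0$, and we avoid them.
So $\cP$ contains the sheets given by Lemma \ref{lem:escape}.

Set
\[
Y=\{(\nu',A')\mid\im\nu'>0,\ A'+\rho'/A'+C'=2\cos2\pi\nu_0\}.
\]
Squaring (\ref{AB}), we obtain an identity of rational functions in $\Delta$ and $\Delta'$,
\begin{equation} \label{disc}
\big((\Delta-C')^2-4\rho'\big)(\Delta'^2-4)=\big((\Delta'-C)^2-4\rho\big)(\Delta^2-4).
\end{equation}
On $\cP$ the numbers $\Delta$, $C$ and $\rho$ are real constants, with $\Delta^2<4$ and $\rho<0$.
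Hence $Y$ is a smooth connected double covering of the half plane, branched where $\Delta'=C\pm2\ii\sqrt{-\rho}$.

For large $n$, equation (\ref{sheet}) can be solved for $T'$ along any compact path in $Y$, and $\re T'$ is large on the solution.
So every such path which starts on the branch of Lemma \ref{lem:escape} lifts to $\cP$ for suitable $n$.
A closed path along which $A'$ has the winding number zero lifts to a closed path.

The strip $|\re\nu'|<1/2$ contains exactly two branch points, $\nu_+$ and $-\bar\nu_+$.
Let $\ell$ be the segment which joins them, and let $\tilde\ell$ be the closed path in $Y$ over $\ell$.
At the midpoint of $\ell$ we have $\Delta'>2$, so $(\Delta-C')^2<4\rho'$ by (\ref{disc}).
Choose the branch of $\sqrt{\rho'}$ in the half plane which is positive at the midpoint.
Write $A'=\sqrt{\rho'}\,e^{\ii\vartheta}$, so that $\cos\vartheta=(\Delta-C')/(2\sqrt{\rho'})$.
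The function $\vartheta$ is real at the midpoint, and $\cos\vartheta=\pm1$ only at the ends of $\ell$.
By reflection, $\vartheta(-\bar\nu')=\overline{\vartheta(\nu')}$ on $\ell$.
Hence $\vartheta$ takes the same value $\vartheta_0\in\pi\Zint$ at both ends.
On the other sheet $\vartheta$ is replaced by $2\vartheta_0-\vartheta$.
So $A'$ has the winding number zero along $\tilde\ell$, and $\tilde\ell$ lifts to a closed path in $\cP$.

Along $\ell$, the value $\Delta'=A+\rho/A+C$ describes a simple arc between the two critical values of this function of $A$.
By (\ref{AB}), the two sheets of $Y$ give opposite values of $A-B$.
So $A$ describes the full preimage of the arc, which is a Jordan curve around $0$.
Finally, $\cP$ is irreducible, and $\partial\Delta/\partial\kappa^2$ vanishes on it only at isolated points.
We move the closed path off these points and join it to the branch $\mu_{\nu_0}(T)=\Lambda(\nu_0,t)$.
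Lemma \ref{lem:odd} now applies.
\end{proof}

\subsection{Integer couplings}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
The shift $\tau\mapsto\tau+1$ interchanges $l_2$ and $l_3$.
The reflection $x\mapsto1/2-x$ interchanges $(l_0,l_3)$ and $(l_1,l_2)$.
Since $(l_0,l_2)\neq(l_1,l_3)$, we may therefore assume that $l_0+l_3>l_1+l_2$.
Set $\kappa_0=(l_0+l_3)/2$, $\alpha_0=-l_0$ and $\alpha_3=-l_3$.
Choose $\alpha_1$ and $\alpha_2$ such that $\alpha_1+\alpha_2$ is that one of $l_1+l_2+2$ and $|l_1-l_2|+1$ which has the parity of $l_0+l_3$.
Then $1\leq\alpha_1+\alpha_2\leq l_0+l_3$.
So the space (\ref{Valpha}) is defined both for $\alpha$ and for $(\alpha_0,1-\alpha_1,1-\alpha_2,\alpha_3)$.

We apply the triangular form of section \ref{sec:main} at the cusp $t=0$, where the pair $(\alpha_0,\alpha_3)$ takes the place of $(\alpha_0,\alpha_1)$.
It shows that each of the two spaces contains an eigenfunction with $\kappa\to\kappa_0$ as $t\to0$.
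For both of them $\Delta=2\cos2\pi\kappa_0$, while $D=2(-1)^{\alpha_0+\alpha_1}$ for the first and $D=-2(-1)^{\alpha_0+\alpha_1}$ for the second.
Hence $G\not\equiv0$ in (\ref{morse}), and $D$ takes the values $2$ and $-2$ at the two points $e=\pm\sqrt{G}$.

For large $T_0$ and small $r$, consider the surface
\[
Y=\{(e,s,T)\mid(e-s)(e+s)=G(t),\ |e\pm s|<r,\ \re T>T_0\}.
\]
It is a bundle of annuli over a half plane, so the homotopy class of a closed path is given by the winding number of $e-s$.
Since $\tr R_i=0$, the diagonal entries of $R_0$ and $R_1$ in Lemma \ref{lem:trace} vanish.
Thus $AB=1$, and $A$ is the eigenvalue of $R_0R_1$ on $\psi_+$.
The matrix $M$ is not scalar at $s=0$, because the zeros $e=\pm\sqrt G$ are simple.
So $A$ is holomorphic and non-zero on $Y$, and $s\mapsto-s$ replaces it by $1/A$.

For fixed $T$, the core circle of the annulus covers the segment from $e=\sqrt G$ to $e=-\sqrt G$ twice, with opposite signs of $s$.
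Along the first half, $A$ goes from $\pm1$ to $\mp1$.
Hence the winding number of $A$ along the core circle is odd.

Now fix a small $s=2\sin\pi\delta_0>0$.
Let $e$ describe a small closed path which avoids $0$ and $\pm s$, and which has the winding number $1$ about $s$ and $-1$ about $-s$.
Then $G=e^2-s^2$ has the winding number zero, so the path lifts to a closed path in $Y$.
Along it $e-s$ winds once, and so $A$ winds an odd number of times.
If the base point $e$ is close to $s$, then $\re T$ is large and $\kappa^2=\Lambda(\kappa_0+\delta_0,t)$.
Lemma \ref{lem:odd} applies with $\nu_0=\kappa_0+\delta_0$.
\end{proof}

\section{Comments} \label{sec:com}

\subsection{}
Theorem \ref{thm:main} (iv) can also be applied with $l_2$ and $l_3$ interchanged.
The couplings to which it does not apply lie in a countable union of affine subspaces of codimension two.
For those of them which are not covered by (ii) or (iii), we have shown that there are at most two classes, but we have not decided in general whether there are one or two.
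We expect one class unless $l_0=l_1$ and $l_2=l_3$.

\subsection{}
The condition $g_i\geq0$ enters through the positivity in Lemma \ref{lem:PF}.
The Fourier coefficients of the pair potential of the elliptic Calogero-Moser system have the same positivity.
It would be of interest to know whether the joint eigenvalues of the $N$-particle systems are connected in a similar way.

\appendix
\section{}

At $t=0$ the potential (\ref{U}) is
\[
U=\frac{g_0}{4\sinh^2(z/2)}-\frac{g_3}{4\cosh^2(z/2)} .
\]
With $a=1+(l_0+l_3)/2$, the solution with the exponent $l_0+1$ at $z=0$ is
\[
f_0=\Big(2\sinh\frac z2\Big)^{l_0+1}\Big(\cosh\frac z2\Big)^{l_3+1}\,{}_2F_1\Big(a+\nu,a-\nu;l_0+\frac32;-\sinh^2\frac z2\Big).
\]
We write $\doteq$ for equality up to an entire factor in $\nu$ without zeros.
The connection formula of Gauss gives
\[
W(f_0,\psi_{-\nu})\doteq j(\nu;l_0,l_3):=\frac{\Gamma(1+2\nu)}{\Gamma\big(\nu+1+\frac{l_0+l_3}2\big)\,\Gamma\big(\nu+\frac{1+l_0-l_3}2\big)} .
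\]
The other end of the strip is treated in the same way, and so
\begin{equation} \label{gamma0}
\gamma(\nu,0)\doteq j(\nu;l_0,l_3)\,j(\nu;l_1,l_2).
\end{equation}
The positive zeros of each of these two factors are simple.

Next expand $\psi_{-\nu}$ in the two Frobenius solutions at $z=0$.
This gives
\[
W(R_0\psi_{-\nu},\psi_{-\nu})\doteq j(\nu;l_0,l_3)\,j(\nu;-l_0-1,l_3).
\]
The factor $\cos\pi l_0$ from the eigenvalues of $R_0$ cancels against $\Gamma(l_0+\frac32)\Gamma(\frac12-l_0)/(2l_0+1)$, so by continuity the formula also holds for $l_0\in\frac12+\Zint$.
With $\theta_i=|l_i+\frac12|$, it follows that
\begin{equation} \label{chi0}
\chi(\nu,0)\doteq\frac{\Gamma(1+2\nu)^4}{\nu^2}\prod_{\epsilon,\epsilon'=\pm1}\frac{1}{\Gamma\big(\nu+\frac{1+\epsilon\theta_0+\epsilon'\theta_3}2\big)\,\Gamma\big(\nu+\frac{1+\epsilon\theta_1+\epsilon'\theta_2}2\big)} .
\end{equation}

\end{document}
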